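\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quadratic polynomials at almost primes]{Large prime factors of quadratic polynomials at integers with at most two prime factors}
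\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N32, 11N36, 11L07}
\keywords{greatest prime factor, quadratic congruences, almost primes, Chebyshev--Hooley method, linear sieve}

\begin{abstract}
Let $f$ be any irreducible quadratic polynomial with integer coefficients. We show that $f(n)$ has a prime factor exceeding $n^{1.0005}$ for infinitely many $n$ with at most two prime factors. An exponent above $1$ was previously known for $n^2+1$ when $n$ is allowed eleven prime factors. The main ingredient is a mean value theorem for the simultaneous congruences $f(n)\equiv0\md\ell$ and $n\equiv0\md d$. It gives a level of distribution of at least $1/12-\varepsilon$ in $d$ for moduli $\ell$ as large as $x^{1-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic congruences with a sifted variable}
Fix a polynomial
\[
f(X)=aX^2+bX+c\in\bZ[X],\qquad a>0,
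\]
which is irreducible over the rationals, and let $\rho(\ell)$ be the number of its roots modulo $\ell$. Fix also a smooth function $w\ge0$, supported in $[1,2]$, with $\int w=1$. We put
\[
A(x;\ell,d)=\sum_{\substack{f(n)\equiv0\md\ell\\ n\equiv0\md d}}w\Big(\frac nx\Big),
\]
and for $(d,\ell)=1$ we define the remainder
\[
R(x;\ell,d)=A(x;\ell,d)-\frac{\rho(\ell)x}{d\ell}.
\]
To sift the integers $n$ with $\ell\mid f(n)$, one needs to control this remainder for $d$ up to a level that is as large as possible. If $\ell$ has size $x^\theta$, Poisson summation gives the level $x^{1-\theta-\varepsilon}$. The resulting upper bounds lose a factor of order $1/(1-\theta)$, which is not integrable at $\theta=1$.

Larger levels are available on average over $\ell$. For $f(X)=X^2+1$, Wu and Xi \cite{WX21} combined well-factorable weights with the $q$-analogue of van der Corput's method to obtain such levels for $1/2\le\theta<16/17$. In the top part of this range their exponent is $(19-18\theta)/14$. We are concerned with what happens as $\theta$ approaches $1$. Our weights are restricted only through their size and their support.

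\begin{definition}[Factorable integers]
Let $D\ge1$. A positive integer $d$ is factorable to level $D$ if, whenever $D=D_1D_2$ with $D_1,D_2\ge1$, one can write $d=d_1d_2$ with positive integers $d_1\le D_1$ and $d_2\le D_2$.
\end{definition}

In the next two theorems $M$ is a positive integer depending only on $f$. It is defined in Lemma \ref{lm:gauss}.

\begin{theorem}\label{thm:mean}
Let $0<\varepsilon<1/12$ and $0\le\theta\le1-\varepsilon$, and put
\[
\eta(\theta)=\begin{cases}1-\theta,&\theta\in[0,2/3],\\ (10-9\theta)/12,&\theta\in[2/3,1].\end{cases}
\]
Suppose that $|\lambda_d|\le1$, and that $\lambda_d=0$ unless $d$ is factorable to level $x^{\eta(\theta)-\varepsilon}$. Then
\[
\sum_{\substack{\ell\sim x^\theta\\(\ell,M)=1}}\Big|\sum_{(d,\ell)=1}\lambda_dR(x;\ell,d)\Big|\ll x^{1-\varepsilon/3},
\]
with an implied constant depending only on $(f,w,\varepsilon)$.
\end{theorem}

For moduli that may exceed $x$ we use a companion estimate, in which $\ell$ runs over the multiples of a small integer.

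\begin{theorem}\label{thm:typeI}
Let $\varepsilon>0$, $1\le D,T\le x$ and $1\le L\le x^{3/2}$. Then
\[
\sum_{d\le D}\sum_{t\le T}\mu^2(t)\Big|\sum_{\substack{\ell\sim L,\ t\mid\ell\\(\ell,Md)=1}}R(x;\ell,d)\Big|\ll x^\varepsilon D^{3/2}TL^{3/4},
\]
with an implied constant depending only on $(f,w,\varepsilon)$.
\end{theorem}

\begin{remark}
For $1/2\le\theta<16/17$ the level of Wu and Xi is larger than ours. The point of Theorem \ref{thm:mean} is that $\eta(\theta)\ge1/12$ all the way to $\theta=1$.

The tools are classical. We treat the roots of $f$ by binary quadratic forms and Weil's bound, as Hooley did in \cite{Ho63,Ho67}. Cauchy's inequality was combined with Hooley's sums by Iwaniec \cite{Iw78}, and factorizations of the sieve variable were exploited in the present setting in \cite{WX21}. Estimates of the kind in Theorem \ref{thm:typeI} go back to Hooley \cite{Ho67} for $d=1$ and to Dartyge \cite{Da96} for $X^2+1$. We include a proof because we need it for every $f$.
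\end{remark}

\subsection{An application to Chebyshev's problem}
Write $P^+(n)$ and $P^-(n)$ for the largest and the smallest prime factor of $n$, and $\Omega(n)$ for the number of its prime factors counted with multiplicity. Chebyshev showed that $P^+(n^2+1)/n$ is unbounded. The inequality $P^+(n^2+1)>n^\vartheta$ has since been shown to hold infinitely often with the following exponents:
\begin{itemize}
\item Hooley \cite{Ho67}: $\vartheta=1.1$
\item Deshouillers--Iwaniec \cite{DI82}: $\vartheta=1.2024$
\item de la Bret\`eche--Drappeau \cite{BD20}: $\vartheta=1.2182$
\item Merikoski \cite{Me23}: $\vartheta=1.279$
\item Pascadi \cite{Pa26}: $\vartheta=1.3$
\item Grimmelt--Merikoski \cite{GM25}: $\vartheta=1.312$ (refined further by Li \cite{Li25})
\end{itemize}
Recently Hu \cite{Hu26} and Lee \cite{Le26} obtained some exponent $\vartheta>1$ for irreducible polynomials of every higher degree.

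Much less is known when $n$ is required to be a prime $p$. Dartyge \cite{Da96} announced that $P^+(p^2+1)>p^{0.78}$ infinitely often, and Wu and Xi \cite{WX17} proved this with the exponent $0.847$. It is therefore natural to ask how few prime factors $n$ can have if the exponent is to exceed $1$. The inequality $P^+(n^2+1)>n^{1+\delta}$, for some $\delta>0$, is known for infinitely many $n$ with $P^-(n)\ge n^{1/u}$ in two cases:
\begin{itemize}
\item Dartyge \cite{Da96}: $u>12.2$, which gives $\Omega(n)\le12$
\item Wu--Xi \cite{WX17}: $u=11.2$, which gives $\Omega(n)\le11$
\end{itemize}
We reduce the number of prime factors to two, for every irreducible quadratic and with an explicit exponent.

\begin{theorem}\label{thm:P2}
For all sufficiently large $x$ there are $\gg_f x/\log x$ integers $n\in(x,2x]$ such that
\[
\Omega(n)\le2,\qquad P^-(n)>n^{1/12},\qquad P^+(f(n))>n^{1.0005}.
\]
\end{theorem}

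The same argument halves the value of $u$ obtained by Wu and Xi.

\begin{theorem}\label{thm:rough}
For all sufficiently large $x$ there are $\gg_f x/\log x$ integers $n\in(x,2x]$ such that
\[
P^-(n)>n^{1/5.6},\qquad P^+(f(n))>n^{1.0005}.
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:CH}. In \cite{WX17}, the prime factors of $n^2+1$ between $x^{16/17}$ and $x$ account for more than half of the loss in the Chebyshev--Hooley method. Theorem \ref{thm:mean} removes most of the loss in this range. That leaves enough room to work directly with primes and products of two primes. The case of prime arguments remains open; see Section \ref{sec:comments}.

\section{Notation and preliminaries}

\subsection{Notation and conventions}
The letter $p$ always denotes a prime, $\gamma$ is Euler's constant, and $P(z)=\prod_{p<z}p$. We abbreviate $L<\ell\le2L$ to $\ell\sim L$, and put $\ue(y)=\exp(2\pi iy)$ and $\widehat w(v)=\int_\bR w(y)\ue(-vy)\,\ud y$. A bar in the numerator of a fraction denotes an inverse modulo the denominator.

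For $n\ge1$, let $n^\flat$ be the product of the primes that divide $n$ exactly once, and let $n^\sharp=n/n^\flat$ be the square-full part of $n$.

Implied constants may depend on $f$, $w$ and $\varepsilon$, and $x$ is large. In factors such as $x^\varepsilon$ in Sections 2--5, the arbitrarily small number $\varepsilon>0$ may change from line to line.

The discriminant $\Delta=b^2-4ac$ is not a square, so $c\ne0$ and the Kronecker symbol $\chi=(\frac\Delta\cdot)$ is a non-principal character. For $j\ge1$ we have $\rho(p^j)\ll1$, and $\rho(p^j)=1+\chi(p)$ if $p\nmid2a\Delta$. By the prime number theorem in progressions,
\begin{equation}\label{eq:pnt}
\sum_{p\sim L}\frac{\rho(p)\log p}{p}=\log2+o(1)\qquad(L\to\infty).
\end{equation}

\subsection{Sieves and almost primes}
Let $F$ be the upper bound function of the linear sieve, and put $\Phi=e^{-\gamma}F$. The function $\Phi$ is decreasing and locally Lipschitz on $(0,\infty)$, and
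\begin{equation}\label{eq:Phi}
\Phi(s)=\frac2s\quad(0<s\le3),\qquad
\Phi(s)=\frac2s\Big(1+\int_1^{s-2}\frac{\log y}{1+y}\,\ud y\Big)\quad(3\le s\le5).
\end{equation}
Rosser's upper bound weights of level $D\ge2$ are defined as follows. We put $\lambda^D_d=\mu(d)$ if $d=p_1\cdots p_m$ with $p_1>\dots>p_m$ and
\[
p_1\cdots p_{j-1}p_j^3<D\quad\text{for all odd }j\le m,
\]
and $\lambda^D_d=0$ otherwise. In particular $\lambda_1^D=1$.

\begin{lemma}[Linear sieve]\label{lm:sieve}
These weights have the following properties.
\begin{enumerate}
\item For all $n$ and $z$, the sum $\sum_{d\mid(n,P(z))}\lambda_d^D$ is non-negative. It equals $1$ if $(n,P(z))=1$.
\item If $\lambda^D_d\ne0$, then $d\mid P(D)$ and $d$ is factorable to level $D$.
\item Let $g$ be multiplicative, with $0\le g(p)<1$ and
\[
\prod_{z_1\le p<z_2}(1-g(p))^{-1}\le\frac{\log z_2}{\log z_1}\Big(1+\frac K{\log z_1}\Big)\qquad(2\le z_1<z_2).
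\]
Then for $2\le z\le D$,
\[
\sum_{d\mid P(z)}\lambda^D_dg(d)\le\prod_{p<z}(1-g(p))\Big\{F\Big(\frac{\log D}{\log z}\Big)+O_K\big((\log D)^{-1/6}\big)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (3) see \cite[Chapters 11 and 12]{FI10}. The factorization in (2) is an observation of Iwaniec \cite{Iw80}, which we recall. The defining inequalities imply $p_1\cdots p_{j-1}p_j^2<D$ for every $j$. Suppose that $p_1\cdots p_{j-1}=d_1d_2$ with $d_i\le D_i$. Then $(d_1p_j)(d_2p_j)<D_1D_2$, so $p_j$ can be attached to one of the two factors. The claim follows by induction.
\end{proof}

\begin{lemma}[Bombieri--Vinogradov theorem for almost primes]\label{lm:BV}
Fix $u\ge3$ and an integer $m\ge1$. Put $z=(2x)^{1/u}$ and
\begin{equation}\label{eq:an}
a_n=\sum_{1\le j\le m}\frac1{j!}\#\{(p_1,\dots,p_j):p_1\cdots p_j=n,\ p_1,\dots,p_j\ge z\}.
\end{equation}
For any fixed $\varepsilon,B>0$,
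\[
\sum_{q\le x^{1/2-\varepsilon}}\max_{(v,q)=1}\Big|\sum_{n\equiv v\md q}a_nw\Big(\frac nx\Big)-\frac1{\varphi(q)}\sum_{(n,q)=1}a_nw\Big(\frac nx\Big)\Big|\ll_{u,m,B}\frac x{(\log x)^B}.
\]
\end{lemma}

\begin{proof}
The term $j=1$ is covered by the Bombieri--Vinogradov theorem. The others are covered by its extension to Dirichlet convolutions, due to Motohashi \cite{Mo76}; see also \cite[Theorem 9.16]{FI10}.
\end{proof}

Note that $0\le a_n\le1$. Moreover $a_n$ is supported on the integers with $1\le\Omega(n)\le m$ and $P^-(n)\ge z$, and it equals $1$ on the square-free ones among them.

\subsection{Congruences}
We use the correspondence of Gauss between roots of quadratic congruences and representations by binary forms.

\begin{lemma}\label{lm:gauss}
There are finitely many integral forms $Q_i(r,s)=A_ir^2+B_irs+C_is^2$ of discriminant $\Delta$, with $A_i>0$, and convex sectors $\cS_i\subset\{(r,s)\in\bR^2:s\ge0\}$ on which $Q_i(r,s)\asymp r^2+s^2$, with the following property. Put
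\[
M=2a|c\Delta|\prod_iA_i,\qquad U_i(r,s)=2A_ir+(B_i+b)s.
\]
For every $\ell\ge1$ coprime to $M$, the roots $\nu$ of $f$ modulo $\ell$ correspond bijectively to the triples $(i,r,s)$ with
\[
(r,s)\in\cS_i\cap\bZ^2,\qquad\gcd(r,s)=1,\qquad Q_i(r,s)=\ell.
\]
Under this correspondence $(s,\ell)=1$ and
\begin{equation}\label{eq:root}
2as\nu\equiv-U_i(r,s)\md\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let the $Q_i$ represent the proper equivalence classes of primitive forms of discriminant $\Delta$, restricted to positive definite forms if $\Delta<0$. Choose them with $A_i>0$. Let $\cS_i$ be a fundamental sector for the action of the proper automorphs of $Q_i$ on $\{Q_i>0\}$, lying in $s\ge0$ and bounded by the ray through $(1,0)$ and an adjacent image of that ray. If $\Delta>0$, both rays lie in the same component of $\{Q_i>0\}$. Thus $Q_i\asymp r^2+s^2$ on $\cS_i$ for either sign of $\Delta$.

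Since $(2a\nu+b)^2-\Delta=4af(\nu)$, the substitution $B=2a\nu+b$ identifies the roots $\nu$ modulo $\ell$ with the classes $B$ modulo $2\ell$ for which $B^2\equiv\Delta\md{4\ell}$. The form with coefficients $\ell$, $B$, $(B^2-\Delta)/(4\ell)$ is primitive, because $(\ell,\Delta)=1$. It is therefore obtained from exactly one $Q_i$ by a substitution
\[
\begin{pmatrix}r&r'\\s&s'\end{pmatrix}\in\mathrm{SL}_2(\bZ),
\]
which is unique up to an automorph of $Q_i$. Conversely, every primitive representation $Q_i(r,s)=\ell$ can be completed to such a matrix. As $(r',s')$ varies, the middle coefficient
\[
B=2A_irr'+B_i(rs'+r's)+2C_iss'
\]
runs over one class modulo $2\ell$. This gives the bijection.

From $rs'-r's=1$ we get $sB=2s'\ell-2A_ir-B_is$, which implies \eqref{eq:root}. Finally, a prime dividing both $s$ and $\ell$ would divide $A_ir^2$, and this is impossible.
\end{proof}

\subsection{Exponential sums}
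The only deep input on exponential sums is the following consequence of the Riemann hypothesis for curves; see \cite{Bo66}.

\begin{lemma}[Weil's bound]\label{lm:weil}
Suppose that $G\in\bF_p(X)$ has at least one and at most three poles on the projective line over $\overline{\bF}_p$, all of them simple. Then
\[
\sum_{\substack{r\in\bF_p\\G(r)\ne\infty}}\ue\Big(\frac{G(r)}p\Big)\ll p^{1/2},
\]
with an absolute implied constant.
\end{lemma}

Sums to higher prime powers will be estimated trivially. The next lemma shows that this costs nothing on average.

\begin{lemma}\label{lm:full}
For $S,Y\ge1$,
\[
\sum_{q\le Y}\sum_{s\le S}\Big(\frac{(sq)^\sharp}s\Big)^{1/2}\ll(SY)^\varepsilon YS^{1/2}.
\]
\end{lemma}

\begin{proof}
There are $O(y^{1/2})$ square-full integers up to $y$. Hence
\[
\sum_{n\le y}(n^\sharp)^{1/2}\le y\sum_{\substack{v\le y\\v\text{ square-full}}}v^{-1/2}\ll y\log2y.
\]
Now divide the range of $s$ into dyadic intervals, put $n=sq$, and use the divisor bound.
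\end{proof}

\section{Weyl sums for the roots of $f$}

\subsection{Poisson summation}
Let $(d,\ell)=1$. The integers counted by $A(x;\ell,d)$ are those for which $n/d$ is an integer congruent to $\nu\overline d$ modulo $\ell$, for some root $\nu$ of $f$. Poisson summation gives
\begin{equation}\label{eq:poisson}
R(x;\ell,d)=\frac x{d\ell}\sum_{h\ne0}\widehat w\Big(\frac{hx}{d\ell}\Big)\sum_{f(\nu)\equiv0\md\ell}\ue\Big(\frac{h\nu\overline d}\ell\Big).
\end{equation}
Suppose that $d\ell\le x^{3}$ and $H\gg d\ell x^{\varepsilon-1}$. By the rapid decay of $\widehat w$, the terms with $|h|>H$ contribute $O(x^{-10})$. If $H<1$, this applies to the whole sum.

\subsection{Estimation of the Weyl sums}
For an interval $I\subset(L,2L]$, an integer $k$ and positive integers $q,t$, define
\[
W(k;q,t,I)=\sum_{\substack{\ell\in I,\ t\mid\ell\\(\ell,Mq)=1}}\ \sum_{f(\nu)\equiv0\md\ell}\ue\Big(\frac{k\nu\overline q}\ell\Big).
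\]

\begin{proposition}\label{prop:weyl}
There is a constant $C=C(f)\ge1$ with the following property. If $L\ge1$, $t$ is square-free and $0<|k|\le qL^{1/2}$, then
\[
W(k;q,t,I)\ll\tau(t)(qL)^{1/2+\varepsilon}\sum_{1\le s\le C\sqrt L}\Big(\frac{(sq)^\sharp}s\Big)^{1/2}\big(k,(sq)^\flat\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lm:gauss}, treat each $i$ separately and drop it from the notation. We have $|r|,s\le C\sqrt L$ for a suitable $C$. The terms with $s=0$ contribute $O(1)$.

Fix $s\ge1$, and put
\[
n=sq,\qquad N=Mn,\qquad M'=M/(2a).
\]
With $\ell=Q(r,s)$, the two conditions $\gcd(r,s)=1$ and $(\ell,Mq)=1$ are together equivalent to $(Q(r,s),N)=1$. By \eqref{eq:root} and reciprocity,
\begin{equation}\label{eq:recip}
\frac{k\nu\overline q}\ell\equiv-\frac{kU(r,s)\overline{2an}}\ell
\equiv\frac{kM'U(r,s)\overline{Q(r,s)}}N-\frac{kU(r,s)}{2anQ(r,s)}\md1.
\end{equation}
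The real numbers $r$ with $(r,s)\in\cS$ and $Q(r,s)\in I$ form at most two intervals, of length $O(\sqrt L)$. On them $\partial(U/Q)/\partial r\ll1/L$. The last fraction in \eqref{eq:recip} thus has total variation $\ll|k|/(q\sqrt L)\le1$, and we remove it by partial summation.

If $(t,N)>1$, the sum over $r$ is empty. Otherwise the condition $t\mid Q(r,s)$ confines $r$ to at most $\tau(t)$ classes modulo $t$. We complete the sum over each class modulo $N$. This shows that the contribution of $s$ is
\begin{equation}\label{eq:complete}
\ll\tau(t)\Big(\frac{\sqrt L}N+\log N\Big)\max_{j\in\bZ}|S_j|,
\end{equation}
where
\[
S_j=\sum_{\substack{r\md N\\(Q(r,s),N)=1}}\ue\Big(\frac{kM'U(r,s)\overline{Q(r,s)}+jr}N\Big).
\]

By the Chinese remainder theorem, $S_j$ is a product of sums to prime power moduli. Consider a prime $p\mid n^\flat$ with $p\nmid Mk$, so that $p$ divides $N$ exactly once. There are two cases.
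\begin{itemize}
\item If $p\mid s$, then $U(X,s)/Q(X,s)=2/X$ in $\bF_p(X)$.
\item If $p\nmid s$, then $Q(X,s)$ has degree two and non-zero discriminant $\Delta s^2$ modulo $p$, while $U(X,s)$ has degree one.
\end{itemize}
In both cases $U/Q$ has one or two finite poles, all simple, and vanishes at infinity. The term $jX$ adds at most a simple pole at infinity. The condition $p\nmid Q(r,s)$ excludes at most two values of $r$. So Lemma \ref{lm:weil} shows that the factor at $p$ is $O(p^{1/2})$.

The remaining prime powers have product $Mn^\sharp(Mk,n^\flat)$, and we bound their factors trivially. Therefore
\[
S_j\ll n^{1/2+\varepsilon}(n^\sharp)^{1/2}(k,n^\flat)^{1/2}.
\]
Since $s\ll\sqrt L$, we have $(\sqrt L/n+1)n^{1/2}\ll(qL/s)^{1/2}$. Inserting these two bounds in \eqref{eq:complete} and summing over $s$ proves the proposition.
\end{proof}

\section{The bilinear form}

In this section we estimate
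\[
\fS=\sum_{\substack{\ell\sim L\\(\ell,M)=1}}\Big|\sum_{\substack{d_1\le D_1,\ d_2\le D_2\\(d_1d_2,\ell)=1}}\lambda(d_1,d_2)R(x;\ell,d_1d_2)\Big|,
\]
where the coefficients satisfy $|\lambda(d_1,d_2)|\le1$ and are otherwise arbitrary.

\begin{proposition}\label{prop:bilinear}
Let $D_1,D_2,L\ge1$, with $D_1L\le x$ and $D_2\le x$. Then
\[
\fS\ll x^\varepsilon\big\{(xD_1L)^{1/2}+x^{1/4}D_1D_2^{3/2}L^{5/8}\big\}.
\]
\end{proposition}

\subsection{Separation of variables and Cauchy's inequality}
The bound increases with $D_1$ and $D_2$. After a dyadic subdivision we may therefore suppose that $D_i/2<d_i\le D_i$ for $i=1,2$. We truncate \eqref{eq:poisson} at
\begin{equation}\label{eq:H}
H=D_1D_2Lx^{\varepsilon-1}\le x^\varepsilon D_2,
\end{equation}
and we may assume that $H\ge1$. A change of variable in the Fourier integral gives
\[
\frac x{d_1d_2\ell}\widehat w\Big(\frac{hx}{d_1d_2\ell}\Big)=\frac1{d_2}\int_\bR w\Big(\frac{d_1\ell y}x\Big)\ue\Big(\frac{-hy}{d_2}\Big)\ud y.
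\]
The integrand vanishes unless $y\asymp x/(D_1L)$. Its first factor does not involve $d_2$ or $h$, and its second factor does not involve $\ell$. Taking the largest contribution over $y$, we obtain
\[
\fS\ll1+\frac x{D_1D_2L}\sum_{d_1}\sum_{\substack{\ell\sim L\\(\ell,Md_1)=1}}\sum_{\nu}\Big|\sum_{(d_2,\ell)=1}\ \sum_{1\le|h|\le H}\alpha(d_1,d_2,h)\,\ue\Big(\frac{h\nu\overline{d_1d_2}}\ell\Big)\Big|.
\]
Here $\nu$ runs over the roots of $f$ modulo $\ell$, and the coefficients $|\alpha|\le1$ are independent of $\ell$ and $\nu$.

There are $O(x^\varepsilon D_1L)$ triples $(d_1,\ell,\nu)$. We apply Cauchy's inequality in these variables, open the square, and sum over $\ell$ and $\nu$ first. This yields
\begin{equation}\label{eq:cauchy}
\fS^2\ll1+\frac{x^{2+\varepsilon}}{D_1D_2^2L}\,\cN,\qquad
\cN=\sum_{d_1,d_2,d_2'}\ \sum_{1\le|h|,|h'|\le H}\big|W(k;q,1,(L,2L])\big|,
\end{equation}
where
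\[
q=d_1d_2d_2',\qquad k=hd_2'-h'd_2.
\]

\subsection{The diagonal terms}
By the divisor bound, the equation $hd_2'=h'd_2$ has $O(x^\varepsilon HD_2)$ solutions. For each of them the Weyl sum is $O(x^\varepsilon L)$. Thus
\begin{equation}\label{eq:diag}
\cN(k=0)\ll x^\varepsilon D_1D_2HL.
\end{equation}

\subsection{The off-diagonal terms}
We have $|k|\le2HD_2$ and $q>D_1D_2^2/8$. Hence $|k|/q\le16Lx^{\varepsilon-1}\le L^{1/2}$, and Proposition \ref{prop:weyl} applies whenever $k\ne0$.

We first average the greatest common divisor over $h$ and $h'$. Fix $s,d_1,d_2,d_2'$, and let $v\mid(sq)^\flat$. Write $v=v_1v_2$ with $v_2=(v,d_2')$. Each prime factor of $v$ divides $sq$ only once, so $(v_2,d_2)=(v_1,d_2')=1$. If $v\mid k$, it follows that $v_2\mid h'$ and that $h'$ determines $h$ modulo $v_1$. As $h'\ne0$, the number of such pairs $(h,h')$ is
\[
\ll\frac H{v_2}\Big(\frac H{v_1}+1\Big)\le\frac{H^2}v+H.
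\]
If $k\ne0$, only divisors $v\le2HD_2$ can occur. Using \eqref{eq:H}, we deduce that
\[
\sum_{\substack{h,h'\\k\ne0}}\big(k,(sq)^\flat\big)^{1/2}
\ll\sum_{\substack{v\mid(sq)^\flat\\v\le2HD_2}}v^{1/2}\Big(\frac{H^2}v+H\Big)
\ll x^\varepsilon H^{3/2}D_2^{1/2}.
\]
Each $q\le D_1D_2^2$ arises from $O(x^\varepsilon)$ triples $(d_1,d_2,d_2')$. Proposition \ref{prop:weyl} and Lemma \ref{lm:full} now give
\begin{equation}\label{eq:off}
\cN(k\ne0)\ll x^\varepsilon(D_1D_2^2)^{3/2}L^{3/4}H^{3/2}D_2^{1/2}.
\end{equation}
Substituting \eqref{eq:H}, \eqref{eq:diag} and \eqref{eq:off} in \eqref{eq:cauchy}, we find that
\[
\fS^2\ll x^\varepsilon\big(xD_1L+x^{1/2}D_1^2D_2^3L^{5/4}\big).
\]
This proves Proposition \ref{prop:bilinear}.\qed

\section{Proof of the mean value theorems}

\subsection{Proof of Theorem \ref{thm:mean}}
In this subsection $\varepsilon$ is the number fixed in the theorem. If $\theta\le2/3$, then $d\ell\le2x^{1-\varepsilon}$ in every term, and each remainder is $O(x^{-10})$ by \eqref{eq:poisson}.

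If $\theta>2/3$, take
\[
L=x^\theta,\qquad D_1=x^{1-\theta-\varepsilon},\qquad D_2=x^{\theta/4-1/6}.
\]
Then $D_1,D_2\ge1$ and $D_1D_2=x^{\eta(\theta)-\varepsilon}$. For each $d$ with $\lambda_d\ne0$, choose one factorization $d=d_1d_2$ with $d_i\le D_i$ and put $\lambda(d_1,d_2)=\lambda_d$. Put $\lambda(d_1,d_2)=0$ for all other pairs. The sum in the theorem is then $\fS$. Since
\[
(xD_1L)^{1/2}=x^{1-\varepsilon/2},\qquad x^{1/4}D_1D_2^{3/2}L^{5/8}=x^{1-\varepsilon},
\]
the result follows from Proposition \ref{prop:bilinear}, applied with $\varepsilon/6$.\qed

\subsection{Proof of Theorem \ref{thm:typeI}}
For each $d$ we truncate \eqref{eq:poisson} at $H=dLx^{\varepsilon-1}$, which is at most $dL^{1/2}$. As a function of $\ell\in(L,2L]$, the weight $(x/d\ell)\widehat w(hx/d\ell)$ has supremum and total variation $O(x/dL)$. We remove it by partial summation and apply Proposition \ref{prop:weyl} with $k=h$ and $q=d$. Since
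\[
\sum_{1\le|h|\le H}(h,n)^{1/2}\le2H\tau(n),
\]
the inner sum in the theorem is
\[
\ll x^\varepsilon(dL)^{1/2}\sum_{s\le C\sqrt L}\Big(\frac{(sd)^\sharp}s\Big)^{1/2}.
\]
We sum over $t$ trivially, and over $d$ and $s$ by Lemma \ref{lm:full}. This gives the bound $x^\varepsilon TD^{3/2}L^{3/4}$.\qed

\section{The greatest prime factor of $f(n)$ for almost primes $n$}\label{sec:CH}

\subsection{The Chebyshev--Hooley method}
Fix $3\le u\le12$ and $m\ge1$, and let $z=(2x)^{1/u}$ and $a_n$ be as in \eqref{eq:an}. Put
\[
X_\ell=\sum_{f(n)\equiv0\md\ell}a_nw\Big(\frac nx\Big).
\]
By the prime number theorem there is a constant $\kappa=\kappa(u,m)\ge1$ such that
\begin{equation}\label{eq:kappa}
X_1=(\kappa+o(1))\frac x{\log x}.
\end{equation}
We also put
\[
\vartheta=1.0005,\qquad J(u)=\int_{1/2}^1u\,\Phi\big(u\eta(\theta)\big)\,\ud\theta.
\]

\begin{proposition}\label{prop:criterion}
Suppose that
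\begin{equation}\label{eq:criterion}
\tfrac32\kappa>J(u)+0.193.
\end{equation}
Then there are $\gg x/\log x$ integers $n\in(x,2x)$ with $\Omega(n)\le m$, $P^-(n)>n^{1/u}$ and $P^+(f(n))>n^\vartheta$.
\end{proposition}

Let $\varepsilon>0$ be small and fixed. In this section the constants in $O(\varepsilon)$ do not depend on $\varepsilon$, and $o(1)$ refers to $x\to\infty$. Summing the identity $\log f(n)=\sum_{\ell\mid f(n)}\Lambda(\ell)$ against $a_nw(n/x)$, we get
\begin{equation}\label{eq:cheb}
(2\kappa+o(1))x=\cC_1+\cC_2+\cC_3+\cC_4+\sum_{p>3x^\vartheta}X_p\log p,
\end{equation}
where
\begin{align*}
\cC_1&=\sum_{p\le x^{1/2-\varepsilon}}X_p\log p,&
\cC_2&=\sum_{x^{1/2-\varepsilon}<p\le x^{1-\varepsilon}}X_p\log p,\\
\cC_3&=\sum_{x^{1-\varepsilon}<p\le3x^\vartheta}X_p\log p,&
\cC_4&=\sum_{j\ge2}\sum_pX_{p^j}\log p.
\end{align*}
We shall show that, for $x$ large in terms of $\varepsilon$,
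\begin{align}
\cC_1&\le(\kappa/2+O(\varepsilon))x,\label{eq:C1}\\
\cC_2&\le(J(u)+O(\varepsilon))x,\label{eq:C2}\\
\cC_3&\le(0.193+O(\varepsilon))x,\label{eq:C3}\\
\cC_4&=O(\varepsilon x).\label{eq:C4}
\end{align}
Together with \eqref{eq:criterion}, these estimates show that the last sum in \eqref{eq:cheb} is $\gg x$ once $\varepsilon$ is small enough. A single $n$ contributes $O(\log x)$ to that sum, and $3x^\vartheta>(2x)^\vartheta$. Hence they imply Proposition \ref{prop:criterion}.

\subsection{Estimation of $\cC_1$}
The primes dividing $M$ contribute $O(X_1)=o(x)$. For any other prime $p$, the roots of $f$ modulo $p$ are reduced classes, because $p\nmid c$. Lemma \ref{lm:BV} therefore gives
\[
\cC_1=\sum_{\substack{p\le x^{1/2-\varepsilon}\\p\nmid M}}\frac{\rho(p)\log p}{p-1}\sum_{p\nmid n}a_nw\Big(\frac nx\Big)+o(x).
\]
The inner sum is at most $X_1$, so \eqref{eq:C1} follows from \eqref{eq:pnt} and \eqref{eq:kappa}.

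\subsection{Estimation of $\cC_2$}
Let $L=x^\theta$ with $1/2-\varepsilon\le\theta\le1-\varepsilon$, and put $D=x^{\eta(\theta)-\varepsilon}$. A prime $p\sim L$ is coprime to $MP(z)$. By Lemma \ref{lm:sieve}(1),
\begin{equation}\label{eq:Xp}
X_p\le\frac{\rho(p)x}p\sum_{d\mid P(z)}\frac{\lambda_d^D}d+\sum_{d\mid P(z)}\lambda_d^DR(x;p,d).
\end{equation}
Lemma \ref{lm:sieve}(3) and Mertens' formula give
\[
\sum_{d\mid P(z)}\frac{\lambda_d^D}d\le\frac{\Phi(\log D/\log z)+o(1)}{\log z}.
\]
This also holds for $z>D$. In that case the sum is the same as for $z=D$, and both bounds equal $(2+o(1))/\log D$.

By Lemma \ref{lm:sieve}(2), Theorem \ref{thm:mean} applies to the last sum in \eqref{eq:Xp}. Using \eqref{eq:pnt} for the main term, we obtain, uniformly in $\theta$,
\[
\sum_{p\sim L}X_p\log p\le\big\{u\,\Phi(u\eta(\theta))+O(\varepsilon)\big\}\frac{x\log2}{\log x}.
\]
We cover the range of $\cC_2$ by consecutive dyadic intervals. The corresponding values of $\theta$ are spaced by $\log2/\log x$, so the main terms form a Riemann sum. This proves \eqref{eq:C2}.

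\subsection{Estimation of $\cC_3$}
In this range we sift both $n$ and the modulus, as in \cite{Da96}. We use a product of two linear sieves. Let $x^{1-\varepsilon}\le L\le3x^\vartheta$, and put
\[
\sigma=0.2496,\qquad D=x^{\sigma/3},\qquad T=x^{\sigma/2}.
\]
Since $D<z$ and $T<L$, Lemma \ref{lm:sieve} gives
\[
\sum_{p\sim L}X_p\le\sum_{\substack{\ell\sim L\\(\ell,M)=1}}\Big(\sum_{t\mid\ell}\lambda_t^T\Big)\sum_d\lambda_d^DA(x;\ell,d).
\]
Here $A(x;\ell,d)=0$ unless $(d,\ell)=1$, because a prime dividing both $n$ and $f(n)$ divides $c$. We have $\sigma+3\vartheta/4=0.999975$. By Theorem \ref{thm:typeI}, the remainders therefore contribute $O(x^{0.99999})$.

For the main terms, we apply Lemma \ref{lm:sieve}(3) with $g(p)=1/p$ for $p\nmid\ell$ and $g(p)=0$ for $p\mid\ell$. The constant $K$ can be taken independent of $\ell$, so
\begin{equation}\label{eq:coprime}
\sum_{(d,\ell)=1}\frac{\lambda_d^D}d\le\frac{2+o(1)}{\log D}\cdot\frac\ell{\varphi(\ell)}
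\end{equation}
uniformly in $\ell$. Define $\psi(\ell)=\rho(\ell)\ell/\varphi(\ell)$ if $(\ell,M)=1$, and $\psi(\ell)=0$ otherwise. As $\sum_{t\mid\ell}\lambda_t^T\ge0$, we get
\begin{equation}\label{eq:twosieves}
\sum_{p\sim L}X_p\le\frac{(2+o(1))x}{\log D}\sum_t\lambda_t^T\sum_{\substack{\ell\sim L\\t\mid\ell}}\frac{\psi(\ell)}\ell+O(x^{0.99999}).
\end{equation}

To evaluate the inner sum, define a multiplicative function $g$ on square-free integers, and a constant $\fc$, by
\[
\frac1{1-g(p)}=\sum_{j\ge0}\frac{\psi(p^j)}{p^j},\qquad
\fc=\lim_{y\to\infty}\prod_{p<y}\frac{1-1/p}{1-g(p)}.
\]
We have $g(p)=(1+\chi(p))/p+O(p^{-2})$. So the limit exists and is positive, and $g$ satisfies the hypothesis of Lemma \ref{lm:sieve}(3).

For square-free $t$, a comparison of Euler products shows that the function $v\mapsto\psi(tv)$ equals $1*\chi*G_t$, where
\[
\sum_{v\ge1}|G_t(v)|v^{-2/3}\ll\tau(t)^{O(1)}.
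\]
Indeed, at the point $2/3$ the Euler factor of $|G_t|$ is $1+O(p^{-4/3})$ for $p\nmid Mt$, and it is $O(1)$ for the other primes. We also have $\sum_{v\le y}(1*\chi)(v)=L(1,\chi)y+O(y^{2/3})$ for all $y>0$. It follows that
\[
\sum_{\substack{\ell\le y\\t\mid\ell}}\psi(\ell)=\fc g(t)y+O(y^{2/3}),
\qquad
\sum_{\substack{\ell\sim L\\t\mid\ell}}\frac{\psi(\ell)}\ell=\fc g(t)\log2+O(L^{-1/3}),
\]
uniformly in $t$. The error terms add up to $O(TL^{-1/3})=O(x^{-1/10})$. By Lemma \ref{lm:sieve}(3) and Mertens' formula,
\[
\fc\sum_t\lambda_t^Tg(t)\le(2e^\gamma+o(1))\,\fc\prod_{p<T}(1-g(p))=\frac{2+o(1)}{\log T}.
\]
Returning to \eqref{eq:twosieves}, and using $\log p\le(\vartheta+o(1))\log x$, we conclude that
\[
\sum_{p\sim L}X_p\log p\le\Big(\frac{24\vartheta}{\sigma^2}+o(1)\Big)\frac{x\log2}{\log x}.
\]
The range of $\cC_3$ is covered by $(\vartheta-1+\varepsilon)\log x/\log2+O(1)$ dyadic intervals. Since
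\[
\frac{24\vartheta(\vartheta-1)}{\sigma^2}=\frac{0.012006}{0.06230016}<0.193,
\]
we obtain \eqref{eq:C3}.

\subsection{Estimation of $\cC_4$}
Put $y=(\log x)^{1/2}$. The prime powers $p^j\le y$ contribute $O(yX_1)=o(x)$.

For the others we have $X_{p^j}\ll x/p^j+1$, and $X_{p^j}=0$ unless $p^j\ll x^2$. Those with $p\le\varepsilon x$ therefore contribute
\[
\ll x\sum_{\substack{p^j>y\\j\ge2}}\frac{\log p}{p^j}+\pi(\varepsilon x)\log x\ll xy^{-1/2}+\varepsilon x,
\]
with implied constants independent of $\varepsilon$.

Finally, if $p>\varepsilon x$ and $p^j\mid f(n)$, then $j=2$ and $f(n)=vp^2$ with $1\le v\ll\varepsilon^{-2}$. For each such $v$, the equation
\[
(2an+b)^2-4avp^2=\Delta
\]
has $O_v(\log x)$ solutions with $n\sim x$. These primes contribute $O_\varepsilon(\log^2x)$. This proves \eqref{eq:C4}, and with it Proposition \ref{prop:criterion}.\qed

\subsection{Proof of Theorem \ref{thm:P2}}
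Take $u=12$ and $m=2$. Then
\[
\kappa=1+\int_{1/12}^{1/2}\frac{\ud y}{y(1-y)}=1+\log11,\qquad\tfrac32\kappa>5.096.
\]
The substitution $s=12\eta(\theta)$ gives
\[
J(12)=\frac43\int_1^4\Phi(s)\,\ud s+\int_4^6\Phi(s)\,\ud s.
\]
Let $\xi(y)=(\log y)/(1+y)$ be the integrand in \eqref{eq:Phi}. From $\xi(y)\le(y-1)/2$ we get
\[
\frac43\int_1^4\Phi(s)\,\ud s\le\frac43\Big(2\log4+\int_3^4\frac{(s-3)^2}{2s}\,\ud s\Big)
=\frac83\log4+6\log\frac43-\frac53<3.757.
\]
The function $\xi$ is concave on $[1,3]$, since there
\[
(1+y)^3\xi''(y)=2\log y-(1+1/y)^2-2(1+1/y)<2\log3-3<0.
\]
The midpoint rule therefore gives upper bounds for its integrals:
\[
\int_1^2\xi\le\tfrac12\xi(\tfrac54)+\tfrac12\xi(\tfrac74)<0.152,\qquad\int_2^3\xi\le\xi(\tfrac52)<0.262.
\]
Hence $\Phi(4)<0.576$ and $\Phi(5)<0.566$. As $\Phi$ is decreasing,
\[
J(12)+0.193<3.757+0.576+0.566+0.193=5.092<\tfrac32\kappa.
\]
The theorem follows from Proposition \ref{prop:criterion}.\qed

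\subsection{Proof of Theorem \ref{thm:rough}}
Take $u=5.6$ and $m=5$. On $(x,2x]$ the sequence $a_n$ agrees with the indicator function of $P^-(n)\ge z$, apart from $O(x/z)$ integers. Thus $\kappa=u\,\omega(u)$, where $\omega$ is Buchstab's function. It is known that $\omega(u)>0.56$ for $u\ge3$; see \cite{CG90}. So $\tfrac32\kappa>4.704$.

On the other hand $u\eta(\theta)\le3$ for $\theta\ge1/2$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:Jsmall}
J(5.6)=\int_{1/2}^1\frac{2\,\ud\theta}{\eta(\theta)}=2\log\frac32+\frac83\log4<4.508.
\end{equation}
Since $4.508+0.193=4.701$, condition \eqref{eq:criterion} holds.\qed

\section{Comments and remarks}\label{sec:comments}

\subsection{A quadratic Brun--Titchmarsh theorem}
Fix $0<\theta<1$ and $\varepsilon>0$. Combining Theorem \ref{thm:mean} with Lemma \ref{lm:sieve} and \eqref{eq:coprime}, we obtain
\[
\sum_{f(p)\equiv0\md\ell}w\Big(\frac px\Big)\le\Big(\frac2{\eta(\theta)}+\varepsilon\Big)\frac{\rho(\ell)}{\varphi(\ell)}\frac x{\log x}
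\]
for all $\ell\sim x^\theta$ coprime to $M$, with $O(x^{\theta-\delta})$ exceptions for some $\delta>0$. Here $2/\eta(\theta)\le24$, so the constant stays bounded as $\theta\to1$. The corresponding theorem of Wu and Xi \cite{WX17,WX21} has a smaller constant but requires $\theta<16/17$.

\subsection{Prime arguments}
Our method does not reach the primes. For them $\kappa=1$, and the integral in \eqref{eq:Jsmall} would have to be smaller than $3/2$.

A conditional statement does follow. Suppose that the Bombieri--Vinogradov theorem holds for moduli up to $x^{0.95}$. Then $\cC_1$ can be extended to that point, and
\[
0.95+\int_{0.95}^1\frac{2\,\ud\theta}{\eta(\theta)}=0.95+\frac83\log1.45<2.
\]
The argument of Section \ref{sec:CH}, with $\vartheta$ close enough to $1$, then gives $P^+(f(p))>p^{1+\delta}$ for some $\delta>0$ and a positive proportion of primes $p$.

\subsection{Possible refinements}
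We have not optimized the constants $1.0005$, $12$ and $5.6$. Proposition \ref{prop:weyl} uses no cancellation in the sum over $s$. Spectral methods, as in \cite{DI82,BD20,GM25}, may well give a larger level and a larger exponent. For polynomials of higher degree, our argument would need a power saving in the analogous Weyl sums over all moduli. The estimate of \cite{Le26} concerns moduli with prescribed factorizations, and does not supply this.

\end{document}
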